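\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,graphicx}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\epsilon}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1~}}

\title{Light-Weight Spanners from a Preorder Scan}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2012 Elkin and Solomon showed that for any weighted graph with $n$ vertices and $m$ edges, any integer $k\ge1$ and any constant $\eps>0$, a $(2k-1)(1+\eps)$-spanner with $O(kn^{1+1/k})$ edges and lightness $O(kn^{1/k})$ can be computed deterministically in $O(km+\min\{n\log n,m\alpha(n)\})$ time. Their proof treats light and heavy edges by two different algorithms, one of which is the derandomized Baswana--Sen construction. Later deterministic improvements keep this division and add hierarchies of clusters.

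We give a short proof in which one rule serves all weight scales, independently of each other. After discarding the edges that the minimum spanning tree spans without stretch, we list the endpoints of each weight class in preorder, cut the list greedily into blocks, and take an unweighted spanner on the blocks. A single counting lemma bounds both the size and the weight. No spanner result is used as a black box, and the factor $k$ disappears from the running time.
\end{abstract}

\section{Introduction}

\head{1.1~ Centralized Algorithms.}
Let $G=(V,E)$ be a connected undirected graph with $n$ vertices, $m$ edges and positive edge weights $\omega$. A subgraph $H$ is a \emph{$t$-spanner}, or has \emph{stretch} $t$, if $d_H(u,v)\le t\cdot\omega(e)$ for every edge $e=(u,v)$ of $G$. It then preserves all distances up to a factor of $t$. Its \emph{lightness} is $\omega(H)/\omega(T)$, where $T$ is a minimum spanning tree (MST) of $G$.

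The greedy algorithm yields spanners that are both sparse \cite{ADDJS93} and light \cite{CDNS92}, but it is slow. The algorithm of Baswana and Sen \cite{BS07}, derandomized by Roditty, Thorup and Zwick \cite{RTZ05}, is fast but does not control the weight. Roditty and Zwick \cite{RZ04} asked for a fast construction of light spanners. The answer is the main theorem of Elkin and Solomon \cite[Theorem 3.1 and Corollary 3.2]{ES}: for constant $\eps>0$, one can deterministically obtain stretch $(2k-1)(1+\eps)$, $O(kn^{1+1/k})$ edges and lightness $O(kn^{1/k})$ in time $O(km+\min\{n\log n,m\alpha(n)\})$. Here $\alpha$ is the inverse Ackermann function. They also reduce the size to $O(n^{1+1/k})$ at the price of $O(kn^{2+1/k})$ time.

This paper gives a simpler proof of both results, for arbitrary positive weights and with better running times; see Table~\ref{tab}. It also recovers the full parameter dependence of the main theorem (Corollary~\ref{cor}). Better lightness is already known from longer arguments \cite{ADFSW,LS22}, so the contribution is the proof.

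\begin{table}[h]
\centering
\resizebox{\textwidth}{!}{
\begin{tabular}{|l||c|c|c|l|}
\hline
result & edges & lightness & running time & algorithm for light edges\\
\hline\hline
\cite{ES}, faster & $kn^{1+1/k}$ & $kn^{1/k}$ & $km+\min\{n\log n,m\alpha(n)\}$ & \cite{BS07,RTZ05}\\
\cite{ES}, slower & $n^{1+1/k}$ & $kn^{1/k}$ & $kn^{2+1/k}$ & \cite{RZ04}\\
\cite{ADFSW} & $n^{1+1/k}\log k$ & $n^{1/k}\log k$ & $m+n\log n$ & a separate cluster hierarchy\\
\cite{LS22} & $n^{1+1/k}$ & $n^{1/k}$ & $m\alpha(m,n)$ (word RAM) & a separate cluster hierarchy\\
\hline\hline
Theorem~\ref{th:main} & $kn^{1+1/k}$ & $kn^{1/k}$ & $m+\min\{n\log n,m\alpha(n)\}$ & none (kept if $m\le n\log n$)\\
Theorem~\ref{th:any} & $n^{1+1/k}$ & $kn^{1/k}$ & $m+n\log n$ & none\\
\hline
\end{tabular}}
\caption{\label{tab}\footnotesize Deterministic constructions with stretch $(2k-1)(1+\eps)$ for constant $\eps$. Constant factors are omitted.}
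\end{table}

\head{1.2~ Our Techniques.}
We start from the scheme of \cite{ES}, which builds on \cite{CDNS92}. The edges are grouped by weight. For the edges of weight about $w$, the preorder tour of $T$ is cut into intervals of length about $\eps w$, and an unweighted spanner is built on the intervals. Our stretch and weight calculations are essentially those of \cite{ES}.

That scheme has $O(\omega(T)/(\eps w))$ intervals at scale $w$. The bound says nothing when $w<\omega(T)/n$, and there may be very many such scales. For this reason \cite{ES} hands all light edges to a general algorithm for sparse weighted spanners. Most of the work in a complete proof lies inside that algorithm.

We make two changes. First, we discard every edge that is at least as long as its tree path. Second, at each scale we scan only the endpoints of the surviving edges of that scale, and we cut by distance in $T$ instead of distance along the tour. The number of blocks then drops to
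\[
O\big(\omega(T_w)/(\eps w)\big),\qquad\text{where $T_w$ consists of the edges of $T$ of weight at most $w$.}
\]
This is Lemma~\ref{lm:count}, the one new step. A tree edge $f$ now contributes only to the scales $w\ge\omega(f)$, and its contributions decrease geometrically. Hence all scales together have $O(n/\eps^2)$ blocks, and the algorithm for light edges can be deleted from the proof. We need no sampling or derandomization, no nested clusters, and no invariant linking one scale to the next.

\head{1.3~ Related Work.}
Elkin and Neiman \cite{EN17} improved the size and time of \cite{ES} using randomization. Chechik and Wulff-Nilsen \cite{CW18} obtained lightness $O(n^{1/k})$. Bodwin \cite{Bod23} gave a direct proof of that bound for the greedy spanner, which does not provide a fast algorithm. Fast constructions with improved lightness are due to Alstrup et al.\ \cite{ADFSW} and to Le and Solomon \cite{LS23,LS22}.

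Apart from \cite{ES}, the closest work is \cite{LS22}. Its sparse spanner already uses clusters along the MST and the cycle property. There the clusters are merged from level to level with a Union-Find structure, and spanner edges are charged to the decrease in the number of clusters. Lightness requires a further construction with a potential function. Placing breakpoints greedily along a tour of the MST is familiar from shallow-light trees \cite{ABP91,KRY95}.

\head{1.4~ Organization.}
Section 2 contains the construction and its analysis. Section 3 shows how to group the edges by weight quickly when the weights are extremely far apart, and states the final theorem.

\head{1.5~ Preliminaries.}
We assume that $G$ is simple and $n\ge2$. We work on a RAM in which arithmetic on weights, including logarithms and rounding, has unit cost. (In \cite{ES}, too, finding the weight class of an edge takes constant time.) All addresses and radix-sort keys will be integers bounded by a polynomial in $n$. We use three standard facts.
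\begin{itemize}
\item An MST $T$ can be found deterministically in $O(m+\min\{n\log n,m\alpha(n)\})$ time \cite{FT87,Cha00}.
\item \emph{Cycle property:} for every edge $e=(u,v)$ of $G$, all edges on the $u$--$v$ path in $T$ have weight at most $\omega(e)$.
\item After linear-time preprocessing of a rooted tree, lowest common ancestors can be found in $O(1)$ time \cite{HT84,BF00}. Storing the weighted depths, we also get $d_T(u,v)$ in $O(1)$ time.
\end{itemize}
We also use the ball-growing spanner of Halperin and Zwick \cite{HZ96}, which refines \cite{PS89}. We include its proof.

\begin{lemma}[\cite{HZ96}]\label{lm:hz}
In a multigraph with $N$ vertices and $M$ edges one can select, in $O(N+M)$ time, at most $N^{1+1/k}$ edges so that the ends of every edge are joined by a path of at most $2k-1$ selected edges.
\end{lemma}
\begin{proof}
Pick a vertex, and let $B_i$ be the set of vertices within $i$ hops of it. Take the least $i\ge0$ with $|B_{i+1}|\le N^{1/k}|B_i|$. Then $i\le k-1$, since otherwise $|B_k|>N$. Select a breadth-first tree of $B_{i+1}$, delete $B_i$, and repeat in the remaining graph with the same $N$. Each edge deleted in this round has one end in $B_i$ and the other in $B_{i+1}$, so the tree joins its ends in at most $2i+1\le2k-1$ hops. At most $N^{1/k}$ edges are selected per deleted vertex, and only the adjacency lists of the deleted vertices are read.
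\end{proof}

\section{The Basic Construction}

\subsection{The Algorithm}

Fix an integer $k\ge1$ and $0<\eps\le1$. Put $\delta=\eps/6$ and $\rho=1+\delta$.
\begin{enumerate}
\item Compute an MST $T$, root it, and fix a preorder of its vertices. Call an edge $e=(u,v)$ \emph{useful} if $\omega(e)<d_T(u,v)$.

\item Give each useful edge the \emph{scale} $w(e)=a\rho^{j(e)}$, where $a$ is the least weight of a useful edge and $j(e)=\lceil\log_\rho(\omega(e)/a)\rceil$. Let $E_w$ be the set of useful edges of scale $w$.

\item For each scale $w$ that occurs, scan the endpoints of $E_w$ in preorder and split them into \emph{blocks}. The first vertex of a block is its \emph{center}. A scanned vertex joins the current block if its distance in $T$ from the center is at most $\delta w$, and otherwise it opens a new block.

\item For each such $w$, regard $E_w$ as an unweighted multigraph on the blocks of scale $w$, and select $H_w\subseteq E_w$ by Lemma~\ref{lm:hz}.
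\end{enumerate}
The output is $H=T\cup\bigcup_w H_w$.

\subsection{The Analysis}

The bounds on stretch, size and weight use only two properties of the scales:
\begin{equation}\label{eq:scales}
\omega(e)\le w(e)<\rho\cdot\omega(e),\qquad\text{and distinct scales differ by a factor of at least }\rho.
\end{equation}
Let $n_w\le n$ be the number of blocks of scale $w$, so that $|H_w|\le n_w^{1+1/k}$.

\head{2.2.1~ Stretch.} We turn a path of blocks into a walk in $H$.

\begin{lemma}\label{lm:stretch}
The stretch of $H$ is at most $(2k-1)(1+\eps)$.
\end{lemma}
\begin{proof}
Let $e=(u,v)\in E$. If $e$ is not useful, then $d_T(u,v)\le\omega(e)$. If $e\in E_w$, the blocks of $u$ and $v$ are joined by a path with at most $2k-1$ edges of $H_w$ and at most $2k$ blocks. Any two vertices of a block are within distance $2\delta w$ in $T$. Therefore
\[
d_H(u,v)\le(2k-1)w+4k\delta w\le(2k-1)(1+4\delta)(1+\delta)\,\omega(e)\le(2k-1)(1+\eps)\,\omega(e).\qedhere
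\]
\end{proof}

\head{2.2.2~ Number of Edges.} Let $T_w$ be the forest on $V$ formed by the edges of $T$ of weight at most $w$. The following count gives both the size and the weight of $H$.

\begin{lemma}\label{lm:count}
For every scale $w$ we have $n_w\le 5\,\omega(T_w)/(\delta w)$.
\end{lemma}
\begin{proof}
Put $K=\omega(T_w)/(\delta w)$. Call a component of $T_w$ \emph{large} if its weight exceeds $\delta w$. There are at most $K$ large components. The tree path of an edge $e\in E_w$ lies in $T_w$ by the cycle property. Since $e$ is useful, this path has weight more than $\omega(e)>w/\rho>\delta w$. Hence every center lies in a large component, and in particular $K\ge1$.

Consider the $n_w-1$ tree paths between consecutive centers. Each has weight more than $\delta w$, by Step 3. An edge of $T$ lies on at most two of them, because the vertices below it form an interval of the preorder. So at most $2K$ of the paths are contained in $T_w$.

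Every other path has its ends in two different large components. Its highest vertex lies outside at least one of the two, so the path uses the edge from the root of that component to its parent. There are at most $K$ such parent edges, and thus at most $2K$ such paths. Altogether $n_w\le4K+1\le5K$.
\end{proof}

\begin{lemma}\label{lm:size}
$H$ has $O(\eps^{-2}n^{1+1/k})$ edges.
\end{lemma}
\begin{proof}
By Lemma~\ref{lm:count} and (\ref{eq:scales}),
\[
\sum_w n_w\le\frac5\delta\sum_{f\in T}\ \sum_{w\ge\omega(f)}\frac{\omega(f)}{w}\le\frac{5n}{\delta}\sum_{i\ge0}\rho^{-i}=\frac{5\rho n}{\delta^2}.
\]
The claim follows, since $|H_w|\le n^{1/k}n_w$ and $T$ has $n-1$ edges.
\end{proof}

\head{2.2.3~ Weight.} Here it is enough to bound $\omega(T_w)$ by $\omega(T)$.

\begin{lemma}\label{lm:weight}
$\omega(H)=O(\eps^{-2}kn^{1/k})\cdot\omega(T)$.
\end{lemma}
\begin{proof}
Put $s=5\,\omega(T)/(\delta n)$. By Lemma~\ref{lm:count}, $n_w\le n\cdot\min\{1,s/w\}$. As $\omega(H_w)\le w\,n_w^{1+1/k}$, we get from (\ref{eq:scales}) that
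\[
\sum_w\omega(H_w)\le s\,n^{1+1/k}\Big(\sum_{w\le s}\frac ws+\sum_{w>s}\Big(\frac sw\Big)^{1/k}\Big)
\le s\,n^{1+1/k}\Big(\frac1{1-\rho^{-1}}+\frac1{1-\rho^{-1/k}}\Big).
\]
Since $k(1-\rho^{-1/k})\ge1-\rho^{-1}=\delta/\rho$, this is at most $5\rho\,\delta^{-2}(k+1)\,n^{1/k}\,\omega(T)$.
\end{proof}

\head{2.2.4~ Running Time.} If $\eps<1/n$, we simply return $T$ and all useful edges. This takes $O(m)$ time given $T$ and meets the three bounds above: the stretch is 1, and there are at most $n^2<\eps^{-2}$ useful edges, each lighter than $\omega(T)$. From now on we assume $\eps\ge1/n$.

\begin{lemma}\label{lm:time}
Given $T$, Steps 1, 3 and 4 take $O(m)$ time. So does Step 2 if the weights of the useful edges are within a factor of $2^{n^{O(1)}}$ of each other.
\end{lemma}
\begin{proof}
Step 1 makes one distance query per edge. For Step 3, traverse $V$ once in preorder. For each useful edge $e$ at the current vertex $v$, append $v$ to the list of the class of $e$ unless it is already last there, and store with $e$ a pointer to this entry. The lists have total length at most $2m$, and cutting them into blocks takes one distance query per entry. Step 4 takes $O(|E_w|)$ time for each $w$, by Lemma~\ref{lm:hz}. Under the stated assumption the integers $j(e)$ are polynomial in $n$, so radix sort forms the classes $E_w$ in $O(m)$ time.
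\end{proof}

\head{2.2.5~ Summary.} The lemmas above give the following.

\begin{theorem}\label{th:basic}
For any choice of scales satisfying (\ref{eq:scales}), $H$ is a $(2k-1)(1+\eps)$-spanner with $O(\eps^{-2}n^{1+1/k})$ edges and lightness $O(\eps^{-2}kn^{1/k})$. Given an MST, it can be built in $O(m)$ time plus the time to form the classes $E_w$. The latter is $O(m)$ if the weights of the useful edges are within a factor of $2^{n^{O(1)}}$ of each other.
\end{theorem}

\section{Variants of the Construction}

Theorem~\ref{th:basic} already gives the bounds of \cite{ES} unless the logarithm of the ratio between weights is superpolynomial. In that case the only remaining task is to form the classes without sorting all $m$ weights.

\subsection{First Variant (Arbitrary Weights)}

It suffices to sort the tree edges, because the weight of every useful edge is close to that of a tree edge.

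\begin{theorem}\label{th:any}
For any weighted graph, any integer $k\ge1$ and any $0<\eps\le1$, a $(2k-1)(1+\eps)$-spanner with $O(\eps^{-2}n^{1+1/k})$ edges and lightness $O(\eps^{-2}kn^{1/k})$ can be built deterministically in $O(m+n\log n)$ time.
\end{theorem}
\begin{proof}
For a useful edge $e=(u,v)$, let $b(e)$ be the largest weight on its tree path. Then
\[
b(e)\le\omega(e)<d_T(u,v)<n\cdot b(e).
\]
Sort the edges of $T$ and build the merge tree of Kruskal's algorithm: its leaves are the vertices, and each edge of $T$ in turn becomes the parent of the two components that it joins. This takes $O(n\log n)$ time if we always relabel the smaller component. The lowest common ancestor of $u$ and $v$ in the merge tree is an edge of weight $b(e)$, which we thus find in $O(1)$ time.

Break the sorted list of tree weights into \emph{runs} wherever the weight grows by a factor of more than $2n$. In Step 2, replace $a$ by the first weight $a(e)$ of the run that contains $b(e)$. Now $1\le\omega(e)/a(e)\le(2n)^n$, so the pairs (index of the run, $j(e)$) can be radix sorted in $O(m)$ time.

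It remains to check (\ref{eq:scales}). Its first part is immediate, and so is its second part within a run. If $e'$ belongs to a later run than $e$, then, as $\rho^2<2$,
\[
w(e')\ge a(e')>2n\cdot b(e)>2\,\omega(e)>\rho\cdot w(e).
\]
So the pairs identify the classes, and Theorem~\ref{th:basic} applies.
\end{proof}

\subsection{Second Variant (Sparse Inputs)}

The term $n\log n$ matters only when $m\le n\log n$, and then we can afford to keep every light edge.

\begin{theorem}\label{th:main}
For any weighted graph, any integer $k\ge1$ and any $0<\eps\le1$, a $(2k-1)(1+\eps)$-spanner with $O((k+\eps^{-2})n^{1+1/k})$ edges and lightness $O(\eps^{-2}kn^{1/k})$ can be built deterministically in $O(m+\min\{n\log n,m\alpha(n)\})$ time.
\end{theorem}
\begin{proof}
If $m>n\log n$, Theorem~\ref{th:any} takes $O(m)$ time. Otherwise compute $T$ and keep all edges of weight at most $\omega(T)/n$. There are at most $n\log n$ of them, of total weight at most $\omega(T)\log n$. Both amounts are within the claimed bounds, since $\ln n=k\ln n^{1/k}\le kn^{1/k}$. The remaining useful edges have weights between $\omega(T)/n$ and $\omega(T)$. Apply Theorem~\ref{th:basic} to the graph formed by these edges and $T$, of which $T$ is still an MST.
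\end{proof}

For constant $\eps$, Theorems~\ref{th:main} and~\ref{th:any} imply the two results of \cite{ES} quoted in Section 1.1. The two-parameter form of the main theorem, \cite[Theorem 3.1]{ES}, follows as well.

\begin{corollary}\label{cor}
For any weighted graph, any integer $k\ge1$, and any $q>0$ and $1<\sigma\le2$, a spanner with stretch at most $\sigma(2k-1)(1+\frac2q)+\frac2q$, with $O\big(n^{1+1/k}(k+\frac q{\sigma-1})\big)$ edges and with lightness $O\big(kn^{1/k}(1+\frac q{\sigma-1})\big)$ can be built deterministically in $O(m+\min\{n\log n,m\alpha(n)\})$ time.
\end{corollary}
\begin{proof}
Use Theorem~\ref{th:main} with $\eps=\min\{1,\max\{\sigma-1,1/q\}\}$. Then $1+\eps\le\sigma(1+\frac2q)$ and $\eps^{-2}\le1+\frac q{\sigma-1}$.
\end{proof}

\end{document}
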